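# An elementary proof of geometric density for invariant random subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchesne, Glasner, Lazarovich and Lécureux proved that geometric density of an action on an irreducible CAT(0) space passes to non-trivial invariant random subgroups, under a dimension hypothesis. We prove their theorem in full from textbook CAT(0) geometry and Jung's inequality between radius and diameter. We attach one explicit convex function to each subgroup and average it.

## 1. The theorem and what is new

Throughout, $X$ is a complete CAT(0) space. For a group $L$ acting by isometries, an *$L$-set* is a non-empty closed convex $L$-invariant subset. The action is *minimal* if $X$ is the only $L$-set. It is *geometrically dense* if it is minimal and fixes no point of $\partial X$.

The group $G$ is locally compact and second countable, and it acts continuously by isometries. An *invariant random subgroup* (IRS) is a conjugation-invariant Borel probability measure $\mu$ on the Chabauty space $\mathrm{Sub}(G)$ of closed subgroups. It is *non-trivial* if $H\ne\{e\}$ almost surely. The dimension hypothesis is:

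**(FD)** $X$ has finite telescopic dimension, or is proper with finite-dimensional Tits boundary.

**Theorem 1** ([DGLL, Theorem 1.3]). *Let $X\neq\mathbb R$ be irreducible and satisfy (FD). If $G$ acts faithfully and geometrically densely on $X$ and $\mu$ is a non-trivial IRS, then $\mu$-almost every $H$ acts geometrically densely.*

Sections 2–5 prove Theorem 1. Section 6 deduces its extension to products, [DGLL, Theorem 1.4].

**Previous work.** For proper spaces, Caprace and Monod treated normal subgroups [CM1, Theorem 1.10] and subgroups of finite covolume [CM2, Theorem 2.4]. Caprace and Lytchak treated normal subgroups in finite telescopic dimension [CL, Proposition 1.8(iii)]. A later analogue for stationary random subgroups [GL, Proposition 1.7] assumes that they fix no point at infinity.

The only proof of Theorem 1 that I know is the original one. It relies on:

1. ergodic decomposition, measurable fields of CAT(0) spaces, and the dichotomy theorems of [AH] and [D] for such fields;
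2. the theorems on filtering families of convex sets at infinity [CL, CM1] and canonical centres in the Tits boundary [BL], which must be applied measurably in $H$;
3. the splitting theorems for spaces carrying affine functions [LyS, CL].

The theorem of [CL] in item 2 rests in turn on Jung's inequality, gradient flows and the Karlsson–Margulis theorem.

**What is new.** The proof below uses none of items 1–3. Of this machinery it keeps only Jung's inequality, a statement about bounded sets that involves no groups or measures.

The new step is Lemma 4. For a group with no minimal invariant set, it constructs a canonical Busemann function by explicit limits and shows directly that this function is not affine. The explicit construction gives measurability and replaces items 1 and 2. Non-affineness replaces item 3.

The other ideas are known, and I prove them in the form needed:

- Averaging convex functions comes from [AB, CM2, DGLL].
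- Lemma 2 is a form of uniqueness of steepest descent; compare [KLM, Lemma 3.2].
- The splitting in Lemma 5 is from [M, Remarks 39] and [CM1, Theorem 4.3].
- Distances to orbit hulls, a function similar to $\varphi$ below, and the passage to commutators appear in [DGLL].

## 2. Background

Fix $o\in X$ and write $|x|=d(o,x)$. We assume $X$ is separable. This holds whenever $G$ acts minimally, since $X$ is then the closed convex hull of an orbit.

We use convexity of the metric and nearest-point projections [BH, II.2], and the fact that a chain of non-empty bounded closed convex sets has non-empty intersection [M, Theorem 14]. We also use the following facts from [BH].

- **Busemann functions** (II.8). If $x_n\to\xi\in\partial X$, then $d(\cdot,x_n)-|x_n|$ converges to the Busemann function $b_\xi$. It is convex and 1-Lipschitz, and equals $-|x|$ on the ray $[o,\xi)$. For an isometry $g$, the function $b_{g\xi}\circ g-b_\xi$ is constant.
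- **Sandwich lemma** (II.2.12). Let $M,M'$ be closed convex sets such that every point of each is at distance $a$ from the other. Then their convex hull is isometric to $M\times[0,a]$, the vertical segments joining points to their projections.
- **Three lines** (II.2.15). For three pairwise parallel lines, the composite of the projections $\ell_0\to\ell_1\to\ell_2\to\ell_0$ is the identity.
- **Translations** (II.6.8). An isometry with constant non-zero displacement is a translation along the first factor of a splitting $X=\mathbb R\times Y$.

Dimension enters only through the next statement.

**Jung's inequality** ([CL, Theorem 1.3], building on [LaS]). *In a CAT(0) space of geometric dimension at most $n$, the circumradius of a bounded set is at most $\sqrt{n/(2n+2)}$ times its diameter. In telescopic dimension at most $n$, for each $\delta>0$, the same holds with the constant increased by $\delta$ for all sets of sufficiently large diameter.*

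We only need that the constant can be taken smaller than $1/\sqrt2$.

## 3. Convex functions

Call a convex Lipschitz function $f$ *steep* if $X$ is unbounded and
$$\lambda=\limsup_{|x|\to\infty}\frac{-f(x)}{|x|}>0 .$$
Call a sequence *optimal* if $|x_n|\to\infty$ and $-f(x_n)/|x_n|\to\lambda$. These notions are unchanged if we move $o$ or alter $f$ by a bounded amount.

**Lemma 2.** *Let $f$ be steep, with $f(o)=0$. All optimal sequences converge to the same point $\xi_f\in\partial X$. The projections $q_n$ of $o$ to the sets $\{f\le-n\}$ form an optimal sequence.*

*Proof.* Let $(x_n)$ be optimal and let $\gamma_n$ be the unit-speed geodesic from $o$ to $x_n$. Let $m_{nk}(t)$ be the midpoint of $\gamma_n(t)$ and $\gamma_k(t)$. By convexity,
$$\limsup_{n} f(\gamma_n(t))\le-\lambda t,\qquad\text{hence}\qquad \limsup_{n,k} f(m_{nk}(t))\le-\lambda t .$$
For each $\lambda'>\lambda$ there is $K\geq 0$ with $f(x)\ge-\lambda'|x|-K$ for all $x$. Thus $\liminf_{n,k}|m_{nk}(t)|\ge(\lambda t-K)/\lambda'$.

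The CAT(0) inequality gives $d(\gamma_n(t),\gamma_k(t))^2\le4t^2-4|m_{nk}(t)|^2$. So for $t>K/\lambda$,
$$\limsup_{n,k}\frac{d(\gamma_n(t),\gamma_k(t))^2}{t^2}\le 4-4\Big(\frac{\lambda-K/t}{\lambda'}\Big)^2 .$$
The left side is non-decreasing in $t$. Letting $t\to\infty$ and then $\lambda'\to\lambda$ shows that it is zero for every $t$. Hence the $\gamma_n$ converge to a ray $\gamma$ with $f(\gamma(t))\le-\lambda t$.

Two optimal sequences can be interleaved, so they have the same limit. Finally, $f(\gamma(n/\lambda))\le-n$ gives $|q_n|\le n/\lambda$, so $(q_n)$ is optimal. ∎

**Lemma 3.** *Let $G$ act geometrically densely.*

*(a) A convex Lipschitz function $F$ with $F(gx)=F(x)+F(go)$ for all $g,x$ is zero.*

*(b) Let $G$ preserve a probability measure $\mu$ on a space $S$. Let $u_s$, for $s\in S$, be convex 1-Lipschitz functions such that $s\mapsto u_s(x)$ is measurable for all $x$, and $u_{gs}\circ g-u_s$ is constant for all $g,s$. Then almost every $u_s$ is affine along all geodesics.*

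*Proof.* (a) For $n\in\mathbb Z$ we have $F(g^no)=nF(go)$ and $|g^no|\le|n|\,|go|$. If some $F(go)\ne0$, then $F$ is steep. Since $G$ permutes the optimal sequences, it then fixes $\xi_F$, which is excluded. So $F$ is invariant. Its non-empty sublevel sets are $G$-sets, so $F$ is constant, equal to $F(o)=0$.

(b) By invariance of $\mu$, part (a) applies to $F(x)=\int(u_s(x)-u_s(o))\,d\mu(s)$. So if $m$ is the midpoint of $x$ and $y$, the non-negative quantity $u_s(x)+u_s(y)-2u_s(m)$ has integral zero. Almost surely it vanishes for all $x,y$ in a countable dense set, and hence for all $x,y$. ∎

## 4. The convex function of a group

Let $L$ be any group acting by isometries on $X$. Write
$$C(y)=\overline{\operatorname{conv}}(Ly),\qquad \rho(x,y)=d(x,C(y)).$$
Considering sublevel sets gives a maximum principle:

**(MP)** A continuous convex $L$-invariant function $v$ satisfies $v\le v(x)$ on $C(x)$. In particular, it is constant on every minimal $L$-set.

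The function $\rho(\cdot,y)$ is convex and $L$-invariant. By (MP), the sets $C(y)$ and $C(y')$ are at Hausdorff distance at most $d(y,y')$. So $\rho$ is 1-Lipschitz in each variable.

Say that $L$ *escapes* if $\rho(o,\cdot)$ is unbounded on $C(o)$. In that case put
$$f(x)=\limsup_{y\in C(o),\ \rho(o,y)\to\infty}\big(\rho(x,y)-\rho(o,y)\big).\tag{1}$$
This function is convex, 1-Lipschitz and $L$-invariant, and $f(o)=0$. For example, if $L$ is the group of horizontal translations of the hyperbolic half-plane, the $C(y)$ are horoballs and $f$ is their Busemann function.

If $o'$ is another base point, every point of $C(o)$ is within $d(o,o')$ of $C(o')$, and conversely. Hence escaping does not depend on the base point, and moving the base point changes $f$ by at most $3d(o,o')$.

**Lemma 4.** *Assume (FD). If $L$ escapes, then $f$ is steep and the Busemann function of $\xi_f$ is not affine.*

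*Proof.* For $y\in C(o)$, let $p_y$ be the projection of $o$ to $C(y)\subseteq C(o)$, so that $|p_y|=\rho(o,y)$. Let $\gamma_y$ be the unit-speed geodesic from $o$ to $p_y$.

*Step 1: these geodesics make angles at most $\pi/2$.* Let $p=p_y$, $v=\rho(\cdot,y)$ and $z\in C(o)$. Then $v(p)=0$, and $v(z)\le v(o)=|p|$ by (MP). Let $z_s$ be the point at fraction $s\in(0,1)$ of the way from $p$ to $z$. Convexity gives $v(z_s)\le s|p|$, so $|z_s|\ge v(o)-v(z_s)\ge(1-s)|p|$. By the CAT(0) inequality,
$$(1-s)^2|p|^2\le|z_s|^2\le(1-s)|p|^2+s|z|^2-s(1-s)\,d(p,z)^2 .$$
Rearranging, dividing by $s$ and letting $s\to0$ gives
$$d(p,z)^2\le|p|^2+|z|^2 .$$
In particular, the comparison angle at $o$ between $p_y$ and $p_{y'}$ is at most $\pi/2$. Therefore
$$d(\gamma_y(t),\gamma_{y'}(t))\le\sqrt2\,t\qquad\text{whenever } t\le|p_y|,|p_{y'}| .\tag{2}$$

*Step 2: $f$ is steep.* We claim that there are $\theta<1$ and, for all large $t$, points $c_t$ with
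$$\limsup_{|p_y|\to\infty}d(c_t,\gamma_y(t))\le\theta t .\tag{3}$$
In finite telescopic dimension, this is Jung's inequality applied to (2).

In the proper case, consider the Euclidean cone over the Tits boundary. It is a CAT(0) space of dimension $\dim\partial X+1$. Its points are the constant-speed rays from $o$, with distance $\sup_{t>0}d(\alpha(t),\beta(t))/t$ (see [BH, II.3.14, II.9.8, II.9.13]). By (2), the rays that are limits of the $\gamma_y$ form a set of diameter at most $\sqrt2$. By Jung's inequality they lie within some $\theta<1$ of a single ray $t\mapsto c_t$. By properness, every sequence of $\gamma_y$ with $|p_y|\to\infty$ subconverges to one of these limit rays. This proves (3).

Now (3) gives $|c_t|\le2t$. Also
$$\rho(c_t,y)-\rho(o,y)\le d(c_t,p_y)-|p_y|\le d(c_t,\gamma_y(t))-t .$$
Hence $f(c_t)\le-(1-\theta)t$, and $f$ is steep.

*Step 3: $b=b_{\xi_f}$ is not affine.* Let $q_n$ be the projection of $o$ to the $L$-set $S_n=\{f\le-n\}$. By Lemma 2, $q_n\to\xi_f$. For $h\in L$,
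$$d(ho,q_n)\ge d(ho,S_n)=d(o,S_n)=|q_n| ,$$
so $b\ge0$ on $Lo$. If $b$ were affine, the closed set $\{b\geq 0\}$ would be convex, and so would contain $C(o)$.

However, the projection to $C(o)$ is 1-Lipschitz, and it fixes $o$ and every point of the sets $C(y)$ in (1). So it increases neither $|\cdot|$ nor $f$. Uniqueness of the nearest point in $S_n$ forces $q_n\in C(o)$. Thus $C(o)$ contains the ray $[o,\xi_f)$, on which $b$ takes negative values. ∎

For the other case, let $Z$ be the union of the minimal $L$-sets, and put
$$\varphi(y)=\sup_{z\in X}\big(\rho(y,z)-\rho(z,y)\big).$$

**Lemma 5.** *Suppose that $L$ does not escape.*

*(a) Every $C(x)$ contains a minimal $L$-set.*

*(b) The function $\varphi$ is finite and continuous, $Z$ is closed, and*
$$d(x,Z)=\inf_{y\in X}\big(d(x,y)+\varphi(y)\big).\tag{4}$$

*(c) $Z$ is convex and splits as $M\times T$, with $L$ acting minimally on $M$ and trivially on $T$.*

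*(d) If $d(\cdot,Z)$ is affine, then $Z=X$.*

*Proof.* (a) Every $L$-set in $C(x)$ meets the closed ball about $x$ of radius $\sup_{y\in C(x)}\rho(x,y)<\infty$. So chains of such sets have non-empty intersection, and Zorn's lemma applies.

(b) Taking $z$ in a minimal $L$-set $M\subseteq C(y)$ gives $\varphi(y)\ge d(y,M)\geq d(y,Z)$. If $y$ itself lies in a minimal set $M$, then (MP) gives, for all $z$,
$$\rho(y,z)=d(M,C(z))\le d(M,z)=\rho(z,y).$$
So $\varphi$ vanishes exactly on $Z$. As a supremum of 2-Lipschitz functions, it is then finite and continuous. Hence $Z$ is closed. Formula (4) holds because $\varphi\ge d(\cdot,Z)$, with equality on $Z$.

(c) By (MP) and the sandwich lemma, two minimal sets $M_1,M_2$ span a product $M_1\times[0,a]$, where $a=d(M_1,M_2)$. The group $L$ acts on the first factor only. Every slice $M_1\times\{s\}$ is therefore minimal, so $Z$ is convex.

Fix a minimal set $M_0$, and let $\pi_i$ be the projection to $M_i$. The isometry $\tau=\pi_0\pi_2\pi_1$ of $M_0$ commutes with $L$, so its displacement is constant by (MP). If $\tau\neq\mathrm{id}$, it translates a line $\ell$. This contradicts the three lines fact for $\ell$, $\pi_1\ell$ and $\pi_2\pi_1\ell$.

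So $\tau=\mathrm{id}$, that is, $\pi_0\pi_2=\pi_0$ on $M_1$. For $x\in M_1$ and $y\in M_2$ we get
$$d(x,y)^2=d(\pi_2x,y)^2+a^2=d(\pi_0x,\pi_0y)^2+d(M_1,M_2)^2 .$$
Thus $x\mapsto(\pi_0x,C(x))$ is the required splitting, with $M=M_0$ and $T$ the set of minimal $L$-sets.

(d) If $d(\cdot,Z)$ is affine, (MP) applies to its negative. So $d(\cdot,Z)\ge d(x,Z)$ on $C(x)$. Since $C(x)$ meets $Z$, we get $d(x,Z)=0$. ∎

Assuming (FD), define
$$u_L=\begin{cases}b_{\xi_f}&\text{if $L$ escapes,}\\ d(\cdot,Z)&\text{otherwise.}\end{cases}$$
This function is convex and 1-Lipschitz. Neither $\xi_f$ nor $Z$ depends on the base point, so $u_{gLg^{-1}}\circ g-u_L$ is constant for every isometry $g$. Lemmas 4 and 5 show that **if $u_L$ is affine, then $L$ does not escape and $X=Z=M\times T$.**

## 5. Proof of Theorem 1

**Proposition 6.** *Let $G$ act geometrically densely on a space $X$ satisfying (FD), and let $\mu$ be an IRS. For almost every $H$, and for each of $L=H$ and $L=[H,H]$, there is a splitting $X=M\times T$ with $L$ acting minimally on $M$ and trivially on $T$.*

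*Proof.* It suffices to check that $H\mapsto u_L(x)$ is Borel. Lemma 3(b) then shows that $u_L$ is almost surely affine.

Let $H_n\to H$, with corresponding groups $L_n$ and functions $\rho_n$. Every element of $L$ is a limit of elements of $L_n$. So the closed convex set $\{z:\rho_n(z,y)\to0\}$ contains $Ly$, and hence $C(y)$. This gives $\limsup_n\rho_n(x,y)\le\rho(x,y)$. Thus $\rho(x,y)$ is upper semicontinuous, and so Borel, in $H$.

Fix an enumerated countable dense set $D\subseteq X$. By continuity, the supremum defining $\varphi$ and the infimum in (4) can be taken over $D$. The group $L$ escapes exactly when $\varphi(o)=\infty$. So escaping is a Borel condition, and (4) settles the non-escaping case.

In the escaping case, the Lipschitz property of $\rho$ turns (1) into
$$f(x)=\lim_n\ \sup\{\rho(x,y)-\rho(o,y):\ y\in D,\ \rho(y,o)<1/n,\ \rho(o,y)>n\}.$$
So $f(x)$ is Borel in $H$, and so is $\lambda$, which can be computed on $D$. Let $x_n$ be the first point of $D$ with $|x_n|>n$ and $-f(x_n)/|x_n|>\lambda-1/n$. This sequence is optimal, so $u_L(x)=\lim_n(d(x,x_n)-|x_n|)$ is Borel in $H$. ∎

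*Proof of Theorem 1.* Since $X$ is irreducible, Proposition 6 shows that almost surely each of $H$ and $[H,H]$ acts either minimally or trivially. Take such an $H$ that acts non-trivially, and hence minimally.

Suppose that $H$ fixes $\xi\in\partial X$. Then $H$ changes $b_\xi$ by additive constants, so $[H,H]$ preserves the horoball $\{b_\xi\le-1\}\neq X$. Thus $[H,H]$ acts trivially, and the elements of $H$ commute as isometries. Their displacement functions are then $H$-invariant, hence constant by (MP). An element acting non-trivially splits off a factor $\mathbb R$. This is impossible, since $X\ne\mathbb R$ is irreducible.

So almost every $H$ acts either trivially or geometrically densely. Faithfulness, used only here, and non-triviality of $\mu$ exclude the first alternative. ∎

## 6. The extension to products

The proof of the next theorem in [DGLL] also uses uniqueness of the de Rham decomposition, which we do not need.

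**Theorem 7** ([DGLL, Theorem 1.4]). *For $i=1,\dots,r$, let $G_i$ act on $X_i$ as in Theorem 1. Let $\mu$ be an IRS of $G=\prod G_i$ such that almost every $H$ projects non-trivially to every $G_i$. Then almost every $H$ acts geometrically densely on $X=\prod X_i$.*

*Proof.* Apply the alternative just proved to the action of $G$ on each $X_i$. Almost every $H$ acts geometrically densely on every factor. Such an $H$ fixes no point of $\partial X$, because a ray in $X$ projects to a non-constant ray in some factor. A $G$-set contains the $X_i$-slices through each of its points, so it equals $X$. Thus $G$ acts geometrically densely on $X$.

*Such an $H$ does not escape in $X$.* (This needs an argument because a product of factors of the two types may fail (FD).) The projection $p$ of $o$ to any $H$-set satisfies $d(hp,p)\le d(ho,o)$. So if $H$ escapes, some factor $Y$ contains a sequence $p_n\to\infty$ with $d(hp_n,p_n)$ bounded for each $h\in H$. If $Y$ is proper, any accumulation point in $\partial Y$ is fixed by $H$, a contradiction.

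Otherwise $Y$ has finite telescopic dimension. Work in $Y$, and pass to a subsequence so that $b=\lim_n(d(\cdot,p_n)-|p_n|)$ exists pointwise. The CAT(0) quadruple inequality [S, Proposition 2.4] states that
$$\big|\,d(x,p)^2-|p|^2-d(x,q)^2+|q|^2\,\big|\le2|x|\,d(p,q).$$
Take $p=p_n$ and $q=h^{-1}p_n$, and divide by $2|p_n|$. In the limit we get $b(hx)=b(x)+b(ho)$. So $b=0$, by Lemma 3(a) applied to $H$.

Fix a large $t$, and let $z_n\in[o,p_n]$ satisfy $|z_n|=t$. Since $b(z_n)=0$, the comparison angle at $o$ between $z_n$ and $p_k$ tends to $\pi/2$ as $k\to\infty$. So a subsequence of $(z_n)$ has diameter at most $\sqrt2(t+1)$. By Jung's inequality it lies within $\theta(t+1)$ of a point $c$, with $\theta<1$ independent of $t$. Then $b(c)\le\theta(t+1)-t<0$, a contradiction.

*Minimality.* The proof of Proposition 6 uses (FD) only for escaping groups. It therefore applies to $L=H$, and almost surely $X$ is the union of the minimal $H$-sets. It remains to show that any two of them, $M$ and $M'$, coincide.

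Let $\pi:M\to M'$ be the projection and let $x,y\in M$. Let $a,a',a''\in\mathbb R^r$ list the distances in the factors for three pairs: $(x,y)$, $(\pi x,\pi y)$, and the midpoints of $[x,\pi x]$ and $[y,\pi y]$. By the sandwich lemma these vectors have the same Euclidean norm. By convexity, $0\le a''\le(a+a')/2$ in each coordinate. Hence $a=a'$.

So $x_i\mapsto(\pi x)_i$ is a well-defined $H$-equivariant isometry between the images of $M$ and $M'$ in $X_i$. These images are convex and $H$-invariant, hence dense. The map therefore extends to an isometry of $X_i$ commuting with $H$. Its displacement is constant by (MP), and zero because $X_i$ has no factor $\mathbb R$. Thus $\pi$ is the identity and $M=M'$. ∎
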